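\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}\,}
\newcommand{\eps}{\varepsilon}
\newcommand{\prob}[1]{\mathbb{P}\left\{#1\right\}}
\newcommand{\F}{\mathcal{F}}

\title{The Optimal Littlewood--Offord Inequality for Random Vectors and a Conjecture of Leader and Radcliffe}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $S_n=X_1+\dots+X_n$ be a sum of independent random vectors in a normed space, none of which falls into any set of diameter less than $1$ with probability above $1/2$. Leader and Radcliffe conjectured in 1994 that
\[
\prob{S_n\in A}\le 2^{-n}\binom{n}{\lfloor n/2\rfloor}
\]
for every set $A$ of diameter less than $1$. We prove this for all even $n$ and for all odd $n$ above an absolute constant, in every normed space. The simple random walk gives equality. For the finitely many remaining $n$ we obtain the bound up to a factor $1+1/(2n)$. The conjecture was previously known asymptotically, in finite dimension. We also show that its analogue with $1/4$ in place of $1/2$ is false.
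\end{abstract}

\section{Introduction}

Let $S_n=X_1+\dots+X_n$ be a sum of independent random vectors in a separable real normed space. Call a set \emph{small} if its diameter is less than $1$, and define the concentration of $X$ by
\[
Q(X)=\sup\{\prob{X\in A}: A \text{ is a small Borel set}\}.
\]
Open sets of diameter at most $1$ give the same supremum. Unless stated otherwise, we assume that
\begin{equation}\label{hyp}
Q(X_i)\le 1/2,\qquad i=1,\dots,n.
\end{equation}
Write $W_n$ for the simple random walk with $n$ steps, and put
\[
c_n=\prob{W_n\in\{0,1\}}=2^{-n}\binom{n}{\lfloor n/2\rfloor}.
\]

In the Littlewood--Offord problem each $X_i$ is uniform on two points at distance at least $1$. For such summands Erd\H{o}s \cite{E} proved $Q(S_n)\le c_n$ on the real line, and Kleitman \cite{K} proved it in every normed space. A short inductive proof on the line was given by Dzindzalieta, Ju\v{s}kevi\v{c}ius and \v{S}ileikis \cite{DJS}, who also found exact tail bounds for symmetric bounded summands by reducing them to two-valued ones.

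Leader and Radcliffe \cite{LR} showed that on the real line \eqref{hyp} alone implies $Q(S_n)\le c_n$, and they conjectured the same for all normed spaces. On the line a reduction to two-valued summands is again available. In the plane it is not. The uniform law on the vertices and the centre of a unit equilateral triangle satisfies \eqref{hyp}, but the centre is close to every other atom.

To our knowledge, the best result on the conjecture is due to Ju\v{s}kevi\v{c}ius and Kurauskas \cite{JK}. Using the strong perfect graph theorem, they proved it up to a factor $1+o(1)$ in finite-dimensional spaces. We obtain the exact bound, with no dependence on the space.

\begin{theorem}\label{main}
There is an absolute constant $n_0$ with the following property. If $n$ is even or $n\ge n_0$, then
\[
Q(S_n)\le 2^{-n}\binom{n}{\lfloor n/2\rfloor}.
\]
\end{theorem}

Equality holds for $S_n=W_n/2$. We have not computed $n_0$, and for odd $n$ with $3\le n<n_0$ the conjecture remains open. There we have the following estimate.

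\begin{theorem}\label{odd}
For every odd $n$ we have $Q(S_n)\le\left(1+\frac1{2n}\right)c_n$.
\end{theorem}

The even case of Theorem \ref{main} and Theorem \ref{odd} are proved together by induction on $n$ (\S\ref{s2}). As in Kleitman's proof, we split the sum into sets of well separated points. The new step is Lemma \ref{key}. It shows that a suitable set with at least two points can absorb an arbitrary summand at no loss, even if the summand is not a mixture of two-point laws. A single point cannot do this, and for odd $n$ the resulting loss has to be recovered by a stability argument for antichains (\S\ref{s3}).

Leader and Radcliffe also proved that, on the line, uniform laws on $k$ consecutive integers are extremal under the assumption $Q(X_i)\le1/k$. For $k=4$ and $n=3$ their bound is $12/64$. Questions of this kind for vectors go back to Jones \cite{J}. In \S\ref{s4} we show that Theorem \ref{main} has no such extension for all $n$.

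\begin{theorem}\label{counter}
There are a norm on $\mathbb R^{12}$ and independent random vectors $X_1,X_2,X_3$ with $Q(X_i)=1/4$ and $Q(S_3)\ge13/64$.
\end{theorem}

\section{Induction on the number of summands}\label{s2}

We begin by making the problem finite.

\begin{lemma}\label{finite}
It suffices to prove Theorems \ref{main} and \ref{odd} when each $X_i$ takes finitely many values, no two of which are at distance exactly $1$.
\end{lemma}

\begin{proof}
Let $A$ be small, and round each $X_i$ to a countable $\delta$-net. A rounded vector gives probability at most $1/2$ to every set of diameter less than $1-2\delta$. If $S_n\in A$, then the rounded sum lies in the $n\delta$-neighbourhood of $A$, whose diameter is less than $1-2\delta$ for small $\delta$. After a dilation we may therefore assume that the $X_i$ take countably many values.

Next, move all but finitely many atoms of $X_i$, of total mass at most $\delta$, to one point at a large distance from the others. This preserves \eqref{hyp} and changes probabilities by at most $n\delta$. A slight further dilation removes distances equal to $1$ and keeps $A$ small.
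\end{proof}

From now on the summands are of this form. Two points are \emph{far} if their distance is at least $1$. A \emph{functional} is a linear functional of norm at most $1$. If $x$ and $y$ are far, then some functional satisfies $\psi(y-x)\ge1$. We write $[K]$ for the counting measure on a finite set $K$. Combinations of measures always have nonnegative coefficients.

The next two lemmas are weighted forms of standard facts. The first is the decomposition behind the theorem of Nemhauser and Trotter \cite{NT}, and the second is the acyclic case of the theorem of Gallai and Milgram \cite{GM}.

\begin{lemma}\label{defect}
Let $\mu$ be the law of a summand. Let $\nu\le\mu$ have the largest mass among combinations of measures $[\{x,y\}]$ with $x,y$ far. Put $\sigma=\mu-\nu$, and let $\eps$ be the mass of $\sigma$. Then $\nu(B)\le1/2-\eps$ for every small set $B$.
\end{lemma}

We call $\eps\in[0,1/2]$ the \emph{defect} of the summand.

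\begin{proof}
Call a far pair \emph{used} if it has positive weight in $\nu$. Let $I$ be the set of atoms that can be reached from the support of $\sigma$ by a walk of even length whose steps are alternately far pairs and used pairs, beginning with a far pair.

No two points of $I$ are far. Otherwise two such walks could be joined into an alternating walk of odd length with both ends in the support of $\sigma$. Slightly raising the weights of its odd steps and lowering those of its even steps would enlarge $\nu$.

Let $N$ be the set of atoms that are far from some point of $I$. Every used pair either joins $I$ to $N$ or avoids $I\cup N$. If $B$ is a small set of atoms, then so is $B'=I\cup(B\setminus N)$, and $B'$ contains at least as many points of each used pair as $B$ does. Hence $1/2\ge\mu(B')\ge\eps+\nu(B)$.
\end{proof}

\begin{lemma}\label{paths}
Let $\nu$ be a measure on the vertices of a finite acyclic directed graph. Suppose that every set spanning no arc has measure at most $\alpha$. Then $\nu=\sum_P w_P[P]$, where $P$ runs over directed paths (single vertices included), $w_P\ge0$ and $\sum_P w_P\le\alpha$.
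\end{lemma}

\begin{proof}
Let $|\nu|$ be the total mass. Put nonnegative weights on the arcs so that the weight entering $x$ and the weight leaving $x$ are each at most $\nu(x)$, and so that the total weight $w$ is as large as possible. By the max-flow min-cut theorem, $w=\nu(U_1^c)+\nu(U_2^c)$ for some sets $U_1,U_2$ with no arc from $U_1$ to $U_2$. Since $U_1\cap U_2$ spans no arc, $w\ge|\nu|-\alpha$.

Start at each $x$ the mass $\nu(x)$ minus the weight entering $x$. Let mass at $x$ follow each outgoing arc with probability equal to its weight divided by $\nu(x)$, and stop otherwise. Exactly $\nu(x)$ passes through $x$, and the total mass started is $|\nu|-w\le\alpha$.
\end{proof}

A \emph{cut} of a set $K$ is a partition into nonempty parts $K^-,K^+$, together with a functional $\phi$ such that $\phi(b-a)\ge1$ for all $a\in K^-$ and $b\in K^+$. A finite set is a \emph{block} if each of its subsets with at least two points has a cut. The points of a block are pairwise far. Subsets and translates of blocks are blocks. If $K$ has a cut into two blocks, then $K$ is a block.

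For a set $K$ of pairwise far points and summands $X_1,\dots,X_m$, put
\[
\Phi_m(K)=\sup_{A\text{ small}}\ \sum_{a\in K}\prob{a+S_m\in A}\le1 .
\]
If $K$ is a single point, this is $Q(S_m)$. If one summand has law $\mu$ and $[K]*\mu=\sum_B\lambda_B[B]$, then $\Phi_m(K)\le\sum_B\lambda_B\Phi_{m-1}(B)$, where $\Phi_{m-1}$ refers to the other summands. We then say that this summand has been \emph{absorbed}.

We compare $\Phi_m$ with
\[
F_m(\ell)=\prob{-\ell<W_m\le\ell},\qquad \ell=0,1,2,\dots
\]
This is the sum of the $\ell$ largest point probabilities of $W_m$, so it is concave in $\ell$. Rearranging intervals as in \cite{DJS} gives
\begin{equation}\label{rec}
F_{m+1}(\ell)=\tfrac12F_m(\ell-1)+\tfrac12F_m(\ell+1),\qquad\ell\ge1 .
\end{equation}
It follows that $F_{m+1}\le F_m$, and that
\[
F_m(1)=c_m,\qquad F_m(2)=2c_{m+1},\qquad F_m(4)=8c_{m+3}-4c_{m+1}.
\]
For even $m\ge2$ we also have
\begin{equation}\label{cs}
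c_{m-1}=c_m,\qquad c_{m-2}-c_m=\frac{c_m}{m-1},\qquad c_m-c_{m+1}=\frac{c_m}{m+2}.
\end{equation}

Let us recall Kleitman's step \cite{K}. Suppose that $\psi(y-x)\ge1$ and that $a$ minimises $\psi$ on $K$. Then $\psi$ cuts $a+x$ from $K+y$. So $[K]*[\{x,y\}]$ splits into the sets $(K+y)\cup\{a+x\}$ and $(K\setminus\{a\})+x$. Both consist of pairwise far points, and both are blocks if $K$ is. By \eqref{rec} and induction,
\begin{equation}\label{kle}
\Phi_m(K)\le F_m(|K|)\quad\text{if all summands are uniform on far pairs.}
\end{equation}

\begin{lemma}\label{key}
Let $K$ be a block with $\ell\ge2$ points, and let $\mu$ be the law of a summand with defect $\eps$. Then $[K]*\mu=\sum_B\lambda_B[B]$, where the $B$ are blocks (possibly empty), $\sum_B\lambda_B=1$, and
\[
\sum_B\lambda_BF(|B|)\le(1-2\eps)\,\E F(\ell+W_1)+2\eps\,\E F(\ell+W_2)
\]
for every concave function $F$ on $\{0,1,2,\dots\}$.
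\end{lemma}

\begin{proof}
Take a cut $K^-,K^+,\phi$ of $K$. Order the atoms of $\mu$ so that $\phi$ is nondecreasing, and direct each far pair upwards. Write $\mu=\sigma+\nu$ as in Lemma \ref{defect}. By Lemma \ref{paths}, $\nu$ is a combination of directed paths of total weight at most $1/2-\eps$. We regard $\sigma$ as a combination of paths with one vertex.

Fix a path $P$, and call its vertices alternately receivers and donors. We redistribute the points of the sets $K+x$, $x\in P$. Let $y$ be a receiver.
\begin{itemize}
\item If $y$ has a predecessor $x$, then Kleitman's step applied to $K^-$ moves one point from $K^-+x$ to $K^-+y$.
\item If $y$ has a successor $z$, then Kleitman's step applied to $K^+$ moves one point from $K^++z$ to $K^++y$.
\end{itemize}
The two resulting sets are blocks. Since $\phi(x)\le\phi(y)\le\phi(z)$, they form a cut of their union, which is therefore a block. A donor $x$ gives away at most one point of $K^-+x$ and at most one point of $K^++x$, so no point is moved twice.

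Thus a vertex of degree $d$ in $P$ yields a block of size $\ell+d$ if it is a receiver, and of size $\ell-d$ if it is a donor. Averaging over the two alternating assignments, it contributes
\[
G(d)=\tfrac12F(\ell+d)+\tfrac12F(\ell-d),\qquad d\in\{0,1,2\}.
\]
Concavity of $F$ gives $G(1)-G(2)\ge G(0)-G(1)\ge0$. Hence $G(d)\le G(1)-(d-1)(G(1)-G(2))$ for all three values of $d$.

A path with $k$ vertices has degree sum $2(k-1)$. The measure $\nu$ has mass $1-\eps$, so its weighted degree sum is at least $2(1-\eps)-2(1/2-\eps)=1$. Therefore
\[
\sum_B\lambda_BF(|B|)\le\eps G(0)+(1-\eps)G(1)-\eps\big(G(1)-G(2)\big).
\]
This is the stated bound, because $\E F(\ell+W_1)=G(1)$ and $2\,\E F(\ell+W_2)=G(0)+G(2)$.
\end{proof}

By \eqref{rec}, we have $\E F_j(\ell+W_i)=F_{j+i}(\ell)$ for $i\le\ell$. So a summand absorbed through Lemma \ref{key} counts as one step of the walk, and with probability $2\eps$ as two steps. For $\ell=1$ we can only use Lemma \ref{defect}, and with probability $\eps$ we lose a step. The next statement balances these two effects.

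\begin{proposition}\label{ind}
Let $m\ge1$, and let $e$ be the least defect of $X_1,\dots,X_m$. Put
\[
\theta=\frac{1-2e}{3-2e}\quad\text{if $m$ is even},\qquad\theta=\frac1{3-2e}\quad\text{if $m$ is odd}.
\]
Then every block $K$ with $\ell$ points satisfies $\Phi_m(K)\le(1-\theta)F_m(\ell)+\theta F_{m-1}(\ell)$.
\end{proposition}

\begin{proof}
We use induction on $m$. The case $\ell=0$ is trivial. For $m=1$ the claim follows from \eqref{hyp} and $\Phi_1\le1$. Let $m\ge2$.

\emph{Case (i): $\ell\ge2$.} Keep a summand of defect $e$, and absorb a different one, of defect $\eps\ge e$, by Lemma \ref{key}. Let $\theta'$ be the coefficient for the remaining summands. Their bound is concave in the size of the block. With all functions evaluated at $\ell$, we get
\begin{align}
\Phi_m(K)&\le(1-2\eps)\big[(1-\theta')F_m+\theta'F_{m-1}\big]+2\eps\big[(1-\theta')F_{m+1}+\theta'F_m\big]\label{step}\\
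&\le F_m+(1-2\eps)\theta'(F_{m-1}-F_m).\notag
\end{align}
For either parity of $m$ we have $(1-2\eps)\theta'\le\theta$.

\emph{Case (ii): $\ell=1$ and $m$ is odd.} Absorb a summand of defect $e$ by Lemma \ref{defect}. This gives single points of total weight $e$ and far pairs of total weight $(1-e)/2$. The remaining summands have $\theta'\le(1-2e)/(3-2e)$. Hence
\[
\Phi_m(K)\le e\,c_{m-1}+(1-e)\big[(1-\theta')c_m+\theta'c_{m-1}\big].
\]
This suffices, since $e+(1-e)\theta'\le1/(3-2e)$.

\emph{Case (iii): $\ell=1$ and $m$ is even.} We must show that $Q(S_m)\le c_m$. For $m=2$ we have $Q(S_2)\le Q(X_1)\le1/2$. Let $m\ge4$, let $e'$ be the second smallest defect, and absorb a summand of defect $e$ as in case (ii). By induction and \eqref{cs}, a single point $B$ satisfies
\[
\Phi_{m-1}(B)\le c_m+\frac{c_m}{(3-2e')(m-1)} .
\]
If $B$ is a far pair, absorb next the summand of defect $e'$ by Lemma \ref{key}. The remaining $m-2$ summands have $1-\theta'\ge2/(3-2e')$. The computation \eqref{step}, with $\ell=2$ and with $m-1$ in place of $m$, gives
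\[
\tfrac12\Phi_{m-1}(B)\le c_m-2e'(1-\theta')(c_m-c_{m+1})\le c_m-\frac{4e'c_m}{(3-2e')(m+2)} .
\]
Therefore
\[
Q(S_m)\le c_m+\frac{c_m}{3-2e'}\left(\frac e{m-1}-\frac{4e'(1-e)}{m+2}\right).
\]
The bracket is nonpositive, because $e\le e'\le1/2$ and $m+2\le2(m-1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for even $n$, and of Theorem \ref{odd}]
Take $\ell=1$ in Proposition \ref{ind}. For even $n$ we have $c_{n-1}=c_n$. For odd $n$ we have $\theta\le1/2$ and $c_{n-1}-c_n=c_n/n$.
\end{proof}

\section{The odd case via antichains}\label{s3}

Throughout this section $n$ is odd and large. Order the summands so that their defects satisfy $\eps_1\ge\dots\ge\eps_n$, and put
\[
\eta=\eps_2+\dots+\eps_n,\qquad\Delta=c_{n-1}-c_n=\frac{c_{n-1}}{n+1}.
\]
The letters $C$ and $\gamma$ denote positive absolute constants, which may change from line to line. We first choose a small absolute constant $\eta_0$ and then take $n$ large. Since $\Delta$ is of order $n^{-3/2}$, \eqref{cs} gives
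\begin{equation}\label{crude}
c_{n-j}\le c_n+Cj^2\Delta,\qquad 0\le j\le n .
\end{equation}

By Lemma \ref{defect}, a summand of defect $\eps$ can be generated in two stages. First choose a \emph{piece}, which is a point with probability $\eps$ and a far pair otherwise. Then choose a uniform element of the piece. Suppose that this is done independently for some of $X_2,\dots,X_n$, and let $Y$ be the number of pieces that are points. Then
\begin{equation}\label{Y}
\prob{Y\ge1}\le\eta,\qquad\E Y^2\mathbf 1_{\{Y\ge2\}}\le2\,\E Y(Y-1)\le2\eta^2 .
\end{equation}

The first three lemmas extract a strict gain from Lemma \ref{key}.

\begin{lemma}\label{pool}
Consider $b$ summands with defects $\delta_1,\dots,\delta_b$ and $r$ further summands that are uniform on far pairs. Let $D$ be a sum of independent indicators with means $2\delta_1,\dots,2\delta_b$. Then the sum of all $b+r$ summands has concentration at most $\E c_{b+r+D}+2^{-r}$. The last term may be omitted if $r\ge b$.
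\end{lemma}

\begin{proof}
We show by induction on $b+r$ that $\Phi_{b+r}(K)\le\E F_{b+r+D}(\ell)+2^{-r}$ for every block with $\ell$ points. The last term is to be omitted if $r\ge b$, and also if $\ell\ge2$ and $r\ge b-1$.

For $b=0$ this is \eqref{kle}. Let $b\ge1$. If $\ell\ge2$, absorb one of the $b$ summands by Lemma \ref{key}. If $\ell=1$ and $r\ge1$, absorb one of the $r$ summands; this produces a block of size $2$ with weight $1/2$. If $\ell=1$ and $r=0$, the bound is trivial.
\end{proof}

\begin{lemma}\label{large}
If $\eta\ge\eta_0$, then $Q(S_n)\le c_n$.
\end{lemma}

\begin{proof}
Choose pieces for the last $r=\lceil\sqrt n\rceil$ summands. Each of these has defect at most $\eta/(n-r)$, so $\E Y\le2\eta/\sqrt n$. Applying Lemma \ref{pool} conditionally on the pieces, and then \eqref{cs}, we get
\begin{align*}
Q(S_n)&\le\E c_{n-Y+D}+\E2^{Y-r}\\
&\le c_n-\gamma\Delta\,\E(D-1)_++C\Delta\,\E Y+(3/4)^r .
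\end{align*}
Write $D=D_1+D_2$, collecting the indicators with odd and with even indices respectively. Both terms have mean at least $\eta/2$, so
\[
\E(D-1)_+\ge\prob{D_1\ge1}\E D_2\ge(1-e^{-\eta_0/2})\,\eta/2 .
\]
For large $n$ the resulting gain exceeds the two error terms.
\end{proof}

\begin{lemma}\label{strict}
If $\eta<\eta_0$, then $Q(X_2+\dots+X_n)\le c_{n-1}-\eta\Delta/5$.
\end{lemma}

\begin{proof}
Keep $X_2,\dots,X_{b+1}$, where $b=\lfloor(n-1)/3\rfloor$, and choose pieces for the later summands. The kept summands have total defect at least $\eta/4$, so $\prob{D\ge1}\ge1-e^{-\eta/2}\ge\eta/4$.

If $Y\le1$, then Lemma \ref{pool} applies without its last term. It gives the conditional bound $c_{n-1}-\eta\Delta/4$ for $Y=0$, and $c_{n-2}=c_{n-1}$ for $Y=1$. If $Y\ge2$, then Proposition \ref{ind} and \eqref{crude} give the bound $c_{n-2-Y}\le c_n+CY^2\Delta$. By \eqref{Y}, the average is at most $c_{n-1}-(1-\eta)\eta\Delta/4+C\eta^2\Delta$.
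\end{proof}

Assume from now on that $\eta<\eta_0$, and fix a small set $A$. For a value $x$ of $X_1$, put
\[
v(x)=1-\frac{c_{n-1}-\prob{x+X_2+\dots+X_n\in A}}{2\Delta}.
\]
The inequality $\prob{S_n\in A}\le c_n$ is equivalent to $\E v(X_1)\le1/2$.

We generate the pieces of $X_2,\dots,X_n$ as follows. First draw a far pair for every index $i\ge2$. Then, independently and with probability $\eps_i$, replace that pair by a point. Thus $Y$ is independent of the $n-1$ pairs drawn. Let $v_\omega$ be defined like $v$, but conditionally on the outcome $\omega$ of all these choices, so that $v=\E v_\omega$. By \eqref{kle} and \eqref{crude},
\begin{equation}\label{basic}
v_\omega\le1\quad\text{if }Y\le1,\qquad v_\omega\le CY^2\quad\text{if }Y\ge2 .
\end{equation}
Moreover, if $Y=0$, then $v_\omega(x)+v_\omega(y)\le1$ for far $x,y$, by \eqref{kle} with $n$ summands.

Let $f_i$ be the difference of the two points of the $i$th pair. Attach to the pair a functional $\phi_i$ with $\phi_i(f_i)\ge1$, depending only on $i$ and the pair. Since $\|f_i\|>1$, we may choose $\phi_i$ to take different values at different atoms of any one summand. We are free to change the signs of $f_i$ and $\phi_i$ together. The pairs are \emph{aligned} if the signs can be chosen so that $\phi_i(f_j)>0$ for all $i,j\ge2$.

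\begin{lemma}\label{frus}
If $Y=0$ and the pairs are not aligned, then $v_\omega\le1/2$, and $v_\omega(x)+v_\omega(y)\le0$ whenever $x,y$ are far.
\end{lemma}

\begin{proof}
Suppose first that $\phi_i(f_j)>0>\phi_j(f_i)$ for some $i,j$. Then the four points $0,f_i,f_j,f_i+f_j$ are pairwise far.

Otherwise the matrix of signs of $\phi_i(f_j)$ is symmetric. As the pairs are not aligned, some three indices $i,j,k$ have a negative product of their three mutual signs. After sign changes, all three signs are negative. Then $0,f_i,f_j,f_k$ are pairwise far, and so are the other four subset sums of $f_i,f_j,f_k$.

In both cases, \eqref{kle} shows that a sum of $m$ two-point summands which includes these pairs has concentration at most $F_{m-3}(4)/4=2c_m-c_{m-2}$. This is at most $c_n$ for $m=n-1$, and it equals $c_n-\Delta$ for $m=n$. These are the two claims.
\end{proof}

When the pairs are aligned, fix aligning signs. For an ordered far pair $(x,y)$ of values of $X_1$, call the index $i$ \emph{positive} or \emph{negative} according to the sign of $\phi_i(y-x)$. Call $(x,y)$ \emph{mixed} if each sign occurs for at least $(n-1)/100$ indices. A \emph{walk} is a sequence of values of $X_1$ in which consecutive terms are far. The next proof uses Lubell's random chain \cite{L}.

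\begin{lemma}\label{chain}
Suppose that the pairs are aligned.
\begin{enumerate}
\item[(i)] If $Y=0$ and $(x,y)$ is mixed, then $v_\omega(x)+v_\omega(y)\le-\gamma n$.
\item[(ii)] Let $x_1,\dots,x_k$ be a walk whose steps are not mixed and all have the same majority sign. Then $\sum_jv_\omega(x_j)\le1$ if $k=3$ and $Y\le1$, and $\sum_jv_\omega(x_j)\le-1$ if $k=4$ and $Y=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $I$ be the set of indices whose pair was not replaced, and put $m=|I|\in\{n-1,n-2\}$. Given $\omega$, the sum $X_2+\dots+X_n$ has the form $u+\sum_{i\in T}f_i$, where $T$ is a uniform subset of $I$. Put
\[
\F_x=\Big\{T\subset I:\ x+u+\sum_{i\in T}f_i\in A\Big\}.
\]
By alignment, $\F_x$ is an antichain. Take a uniformly random maximal chain of subsets of $I$. Define the \emph{cost} of $x$ to be
\[
\frac1{2\Delta}\left(c_{n-1}-2^{-m}\binom mh\right)
\]
if the chain meets $\F_x$ in a set of size $h$, and $c_{n-1}/(2\Delta)=(n+1)/2$ if it misses $\F_x$. Costs are nonnegative, and $v_\omega(x)$ equals $1$ minus the expected cost of $x$.

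For $m=n-1$ the four cheapest levels cost $0$, $1$, $1$ and $4n/(n+3)\ge3$. For $m=n-2$ the three cheapest levels cost $0$, $0$ and $2$. Call $T$ \emph{central} if $\big||T|-m/2\big|\le\sqrt m$. Call the chain \emph{bad for $x$} if it contains no central member of $\F_x$. In that case $x$ costs at least $\gamma n$.

Let $x,y$ be far, so that $\F_x$ and $\F_y$ are disjoint, and let $T\in\F_y$. If $T'\in\F_x$ and $T'\subset T$, then every $i\in T\setminus T'$ is negative for $(x,y)$. Otherwise $\phi_i$ would show that two points of $A$ are far. In the same way, if $T'\in\F_x$ and $T'\supset T$, then every $i\in T'\setminus T$ is positive.

The antichain $\F_x$ cannot contain both a subset and a superset of $T$. So for a chain through $T$ we have the following.
\begin{enumerate}
\item[(a)] If $\F_x$ contains no superset of $T$, then the chain misses $\F_x$ whenever it enters $T$ by a positive index.
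\item[(b)] Otherwise, the chain misses $\F_x$ whenever it leaves $T$ by a negative index.
\end{enumerate}
Given that the chain passes through $T$, the entering index is uniform on $T$ and the leaving index is uniform on $I\setminus T$.

To prove (i), call $T$ typical if it contains at least $m/300$ positive indices and omits at least $m/300$ negative ones. By Chebyshev's inequality, the proportion of atypical sets in each central level is $O(1/m)$. So with probability $1-O(m^{-1/2})$ all central members of the chain are typical. Given that the chain passes through a typical $T\in\F_y$, it misses $\F_x$ with probability at least $1/300$, by (a) and (b). Thus the chain is bad for $x$ or for $y$ with probability at least $1/400$, and (i) follows.

To prove (ii), we may assume that the majority sign is positive. Let $p$ be the probability that the chain is bad for some $x_j$. Suppose that it is bad for none, and that the levels at which it meets $\F_{x_1},\dots,\F_{x_k}$ do not strictly decrease. Then, for some step $(x,y)$, the chain passes through a central $T\in\F_y$ that has a subset in $\F_x$.

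Given passage through such a $T$, the chain misses $\F_x$ with probability at least $1/3$, by (a). So for each step, the chain passes through such a $T$ with probability at most $3p$. There are at most three steps. Hence, with probability at least $1-10p$, the chain is bad for no $x_j$ and the $k$ levels are distinct.

Put $L=2$ for $k=3$ and $L=5$ for $k=4$. The expected total cost is at least $L(1-10p)+\gamma np\ge L$, which gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for odd $n$]
By Lemma \ref{large} we may assume that $\eta<\eta_0$. We use induction on the number of summands with positive defect. If there are none, condition on the pieces and apply \eqref{kle}. Otherwise $\eps_1>0$. Replacing $X_1$ by the uniform law on a far pair lowers the number of positive defects and does not increase $\eta$. The induction hypothesis and Lemma \ref{strict} therefore give
\begin{equation}\label{two}
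v(x)+v(y)\le1\quad\text{for far }x,y,\qquad v\le1-\eta/10 .
\end{equation}

\emph{Step 1: the pairs are often aligned.} Let $q$ be the probability that they are not. By Lemma \ref{frus}, \eqref{Y} and \eqref{basic}, we have $v\le1-q/2+C\eta$, and $v(x)+v(y)\le1-q+C\eta$ for far $x,y$. Decomposing the law of $X_1$ by Lemma \ref{defect}, we get
\[
\E v(X_1)\le\frac{1+\eps_1-q}2+C\eta .
\]
If $q\ge0.6$, this is at most $1/2$. So we may assume that
\begin{equation}\label{al}
\prob{Y=0\text{ and the pairs are aligned}}\ge1/3 .
\end{equation}

\emph{Step 2: an orientation.} Let $Z$ be the set of values $x$ of $X_1$ with $v(x)>0$. If $Z$ is small, we are done by \eqref{hyp} and \eqref{two}. Otherwise fix an ordered far pair $e_0$ in $Z$.

Put $m=n-1$. For ordered far pairs $e=(x,y)$ and $e'=(x',y')$, let $w(e,e')$ be the number of $i\ge2$ with $\phi_i(y-x)\phi_i(y'-x')<0$. It does not depend on the signs of the $f_i$, and it is a sum of $m$ independent indicators. If the pairs are aligned and neither $e$ nor $e'$ is mixed, then $w(e,e')<0.02m$ or $w(e,e')>0.98m$, according as their majority signs agree or differ.

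Let $e$ be an ordered far pair in $Z$, and suppose that $0.2m\le\E w(e_0,e)\le0.8m$. By Chebyshev's inequality and \eqref{al}, one of $e_0,e$ has probability at least $1/7$ of being mixed with $Y=0$ and the pairs aligned. By Lemma \ref{chain}(i) and \eqref{basic}, the sum of $v$ over its two points is negative. This is impossible in $Z$.

Reversing $e$ replaces $w$ by $m-w$. So we can direct every far pair $e$ in $Z$ in such a way that $\E w(e_0,e)<0.2m$. Any two arcs $e,e'$ then satisfy
\begin{equation}\label{w}
\E w(e,e')<0.4m .
\end{equation}

\emph{Step 3: there is no directed walk $x_1,x_2,x_3,x_4$ in $Z$.} Suppose that there is one. By \eqref{w}, with probability $1-o(1)$ we have $w<m/2$ for both pairs of consecutive steps. On this event, if $Y=0$ and the pairs are aligned, Lemma \ref{chain} gives $\sum_jv_\omega(x_j)\le-1$. If $Y=0$ and the pairs are not aligned, the sum is at most $0$ by Lemma \ref{frus}. Using \eqref{Y}, \eqref{basic} and \eqref{al}, we obtain
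\[
\sum_jv(x_j)\le-1/3+o(1)+C\eta<0,
\]
a contradiction. In particular, the directed graph on $Z$ is acyclic.

\emph{Step 4: every directed path $x,y,z$ in $Z$ satisfies}
\begin{equation}\label{three}
v(x)+v(y)+v(z)\le1+\eta/10 .
\end{equation}
Let $w$ refer to the two steps of the path. Let $\mathcal B$ be the event that the pairs are not aligned, or that they are aligned and one of the two steps is mixed. It is independent of $Y$, and it contains the event $0.02m\le w\le0.98m$.

A sum of independent indicators is unimodal, with a mode within $1$ of its mean \cite{D}. So by \eqref{w} the point probabilities of $w$ are nonincreasing from $0.4m+1$ on. It follows that
\[
\prob{w>0.98m}\le\tfrac1{20}\,\prob{0.02m\le w\le0.98m}\le\tfrac1{20}\,\mathbb P(\mathcal B).
\]
Put $s=v_\omega(x)+v_\omega(y)+v_\omega(z)$. We have the following bounds.
\begin{itemize}
\item If $Y=0$ and $\mathcal B$ holds, then $s\le1/2$, by Lemmas \ref{frus} and \ref{chain}(i).
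\item If $Y\le1$, $\mathcal B$ fails and $w\le0.98m$, then $s\le1$, by Lemma \ref{chain}(ii).
\item In the other cases with $Y\le1$ we have $s\le3$, and for $Y\ge2$ we have $s\le CY^2$.
\end{itemize}
Together with \eqref{Y}, these give
\[
\E s\le1+\Big(-\frac{1-\eta}2+2\eta+\frac1{10}\Big)\mathbb P(\mathcal B)+C\eta^2 .
\]
For small $\eta_0$ this proves \eqref{three}.

\emph{Step 5.} Apply Lemma \ref{paths} to the law of $X_1$ restricted to $Z$. By Step 3, the paths have at most three vertices. Let $s_k$ be the total weight of those with $k$ vertices. Then
\[
s_1+s_2+s_3\le1/2,\qquad s_1+2s_2+3s_3\le1 .
\]
Put $\tau=\eta/10$. Since $v\le0$ outside $Z$, \eqref{two} and \eqref{three} give
\begin{align*}
\E v(X_1)&\le(1-\tau)s_1+s_2+(1+\tau)s_3\\
&=(1-2\tau)(s_1+s_2+s_3)+\tau(s_1+2s_2+3s_3)\le1/2 .\qedhere
\end{align*}
\end{proof}

\section{No extension to concentration $1/4$}\label{s4}

\begin{proof}[Proof of Theorem \ref{counter}]
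Index a basis of $\mathbb R^{12}$ as $e_{i,a}$, where $i\in\{1,2,3\}$ and $a$ is a nonzero residue modulo $5$. Let $X_i$ be uniform on the four vectors $e_{i,a}$, and put
\[
A=\{e_{1,a}+e_{2,b}+e_{3,c}:\ a+b+c\equiv1\pmod5\}.
\]
Of the $16$ pairs $(a,b)$, exactly three force $c\equiv0$. Hence $\prob{S_3\in A}=13/64$.

Let $M=\operatorname{conv}A-\operatorname{conv}A$. We claim that $e_{i,a}-e_{i,a'}\notin M$ for $a\ne a'$. By symmetry, take $i=1$. If the claim failed, there would be two probability measures on $A$, one with first index always $a$ and one with first index always $a'$, which give the same law to the second index and the same law to the third.

If the second index can equal $b$, then the first measure shows that the third index can equal $1-a-b$. The second measure then shows that the second index can equal $b+a-a'$. Repeating this, we find that the second index can equal $0$, which is false.

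The set $M$ is compact, convex and symmetric. Take as unit ball a closed Euclidean neighbourhood of $M$ that still avoids all the vectors $e_{i,a}-e_{i,a'}$. In this norm $A$ is small and the four values of each $X_i$ are pairwise far. Thus $Q(X_i)=1/4$ and $Q(S_3)\ge13/64$.
\end{proof}

The example uses a specially constructed norm, and it does not decide the corresponding question in Hilbert space.

\end{document}
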